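# Convex d-polytopes with at most d flag orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every d, the convex d-polytopes whose combinatorial automorphism group has at most d orbits on flags. Up to duality they all come from Wythoff's construction, and each can be realized so that all its automorphisms are isometries. It follows that for d ≥ 9 every non-regular d-polytope has at least d−2 flag orbits, a bound attained by the demicube. We prove the corresponding structure theorem for normal tilings and answer three questions of Matteo.

## 1. Results

For a convex polytope P, let k(P) be the number of flag orbits of its combinatorial automorphism group Aut(P). Let g(P) be the number of flag orbits of its isometry group. Then k(P) divides g(P).

**Previous work.** Schläfli classified the polytopes with g = 1, and McMullen [14] showed that every polytope with k = 1 is isomorphic to one of them. Matteo [10, 11] settled the case of two orbits: k(P) = 2 only for the cuboctahedron, the icosidodecahedron and their duals. His thesis [12] extends the geometric classification to three orbits. For each fixed value g > 1 the dimension is known to be bounded (see [3, Theorem 5.1]).

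All automorphisms of a 3-polytope can be realized as isometries [9], but this fails in dimension 4 [1]. So geometric classifications do not imply combinatorial ones. Cunningham and Pellicer ask which pairs (d, k) and (d, g) occur [3, Problems 26 and 27], and whether Matteo's realization theorem extends beyond two orbits.

We give the classification and the realization theorem in the whole range k ≤ d.

**Theorem 1.** *Let P be a convex d-polytope with d ≥ 3 and k(P) ≤ d. Then P is isomorphic to a convex polytope all of whose automorphisms are isometries. If k(P) > 1, then P or its dual is isomorphic to a polytope in the table below. Every entry has the stated value of k.*

| d | Polytope | k |
|---|---|---|
| ≥ 5 | demicube | d−2 |
| ≥ 3 | rectified regular polytopes, except the rectified tetrahedron and rectified 16-cell | d−1 |
| ≥ 3 | truncated regular polytopes | d |
| ≥ 3 | prisms over regular (d−1)-polytopes other than the (d−1)-cube | d |
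| 4 | product of two p-gons (p ≠ 4); bitruncated 5-cell and 24-cell | 3 |
| 4 | runcinated 5-cell and 24-cell | 4 |
| 5 | birectified 5-simplex | 3 |
| 6 | 2₂₁ and 1₂₂ | 3 |
| 7 | 3₂₁; 2₃₁ | 3; 4 |
| 8 | 4₂₁; 2₄₁ | 3; 5 |

These polytopes are classical [2], and the count for the demicube appears in [5]. What is new is the completeness of the list and the realization statement. The proof applies to PL spheres whose faces form a lattice, so it also shows that such spheres with k ≤ d are polytopal.

The range k ≤ d is the largest in which Wythoff's construction accounts for everything. The pyramid over a (d−1)-cube has k = d+1 and is neither vertex-transitive nor facet-transitive.

**Corollary 2.**

1. *The least value k(P) > 1 among convex d-polytopes is 2 for d = 3, is 3 for 4 ≤ d ≤ 8, and is d−2 for d ≥ 9. For d ≥ 9, only the demicube and its dual attain it.*
2. *The largest dimension of a convex polytope with k(P) = k is 3, 8, 7, 8 for k = 2, 3, 4, 5, and is k+2 for k ≥ 6.*
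3. *If d ≥ 9 and g(P) > 1, then g(P) ≥ d−2. So for g ≥ 6 the largest dimension with g geometric flag orbits is g+2.*

Our tilings are locally finite, face-to-face, and by convex polytopes. A tiling is *normal* if the inradii of its tiles are bounded away from 0 and their diameters are bounded.

**Theorem 3.** *A normal tiling of Eᵈ with at most d+1 combinatorial flag orbits is isomorphic to a Wythoffian tiling of an affine reflection group, or to the dual of one, in which every automorphism is an isometry.*

The two-orbit case is in [11]. The one-orbit case answers the second question at the end of that paper. Proposition 12 answers the other two.

## 2. Symbols

From now on, a *d-polytope* is a finite graded lattice whose proper part has a PL (d−1)-sphere as its order complex. This class contains the face lattices of convex polytopes and of complete pointed fans. It is closed under duality and under taking sections (intervals). We call P *regular* if k(P) = 1.

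For 0 ≤ j ≤ d−1, let r_j be the involution on flags that changes the j-face. These involutions define the edge-coloured *flag graph*, which is connected and bipartite. For 1 ≤ i ≤ d−1, let m_i(Φ) ≥ 3 be the number of sides of the polygon F_{i+1}/F_{i−2} of the flag Φ. Then (r_{i−1}r_i)^{m_i(Φ)} fixes Φ, and

> r_j commutes with r_i unless |i−j| = 1, and r_j preserves m_i unless i = j−1 or i = j+2.

Every closed walk in the flag graph is, up to backtracking, a product of conjugates of two-coloured cycles. For d ≥ 3 this holds because the sphere is simply connected, and for d ≤ 2 it is clear. This gives a standard lemma [6].

**Lemma 4.** *Let Φ and Ψ be flags of d-polytopes P and P′. Suppose m_i(wΦ) = m_i(wΨ) for all i and all words w in the r_j. Then some isomorphism P → P′ sends Φ to Ψ. In particular, P is regular if every m_i is constant.*

*Proof.* The same words fix Φ and Ψ. So wΦ ↦ wΨ is an isomorphism of coloured flag graphs, and these graphs determine the lattices. ∎

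A *symbol* (Delaney–Dress symbol) of P is the set D of flag orbits of a subgroup Γ ≤ Aut(P), with the induced r_j and m_i. For Γ = Aut(P) we write D(P), so |D(P)| = k(P).

Let G be the transitive permutation group on D generated by the r_j, and put G[a,b] = ⟨r_a,…,r_b⟩. Each G[a,b]-orbit is a symbol of a section of dimension b−a+1. We use three elementary facts throughout.

**(E) Euler's formula.** Over the flags of a 3-polytope, the sum of 1/m₁ + 1/m₂ − 1/2 is 4. Hence the sum of 1/m_j + 1/m_{j+1} − 1/2 over any G[j−1,j+1]-orbit is positive. In particular, m_j or m_{j+1} equals 3 somewhere on that orbit.

**(P) Parity.** If the order of r_{j−1}r_j on D is a power of 2 and m_j(x) is odd, then r_{j−1}x = r_jx.

**(I) Inert generators.** An *automorphism* of D is a permutation that commutes with G and preserves all m_i. It is trivial or fixed-point-free, as is every permutation commuting with G. By Lemma 4 it preserves each fibre of D → D(P).

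Call r_j *inert* on D if it is an automorphism of D. An inert r_j is trivial on D(P). If r_{j−1} = r_j on D, the displayed rules show that r_j is inert.

The main step towards Theorem 1 is the following.

**Theorem 5.** *If P is a d-polytope with k(P) ≤ d, then r₀ = 1 or r_{d−1} = 1 on D(P).*

## 3. Reflections

As in [11], we obtain Coxeter groups from simple connectivity. A *reflection* is an automorphism of P that interchanges the ends of some edge of the flag graph. We say that it *flips* that edge.

Fix Γ ≤ Aut(P), with symbol D. The edge {Φ, r_iΦ} is flipped by an element of Γ exactly when r_i fixes the class of Φ. We then call it a *wall edge* and denote the reflection by σ_i(Φ). When both reflections exist, σ_{i−1}(Φ)σ_i(Φ) has order m_i(Φ).

A *chamber* is a component of the flag graph with the wall edges deleted. Fix a chamber C. Let W be the group generated by the reflections in Γ. Let S be the set of reflections σ_i(Φ) with Φ ∈ C, and let Ω be the stabilizer of C in Γ. For J ⊆ S write W_J = ⟨J⟩.

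**Lemma 6.** *The pair (W,S) is a Coxeter system, W is simply transitive on chambers, and Γ = W ⋊ Ω. If a chain τ lies in a flag of C, then its stabilizer in W is some W_J.*

*Proof.* A reflection flips either zero or two edges of each two-coloured cycle. So every closed walk uses its flipped edges an even number of times. These edges therefore cut the flag graph into two sides, which the reflection interchanges.

Contracting the chambers thus gives a reflection system in the sense of [4, §3.2]: each edge is flipped by a unique reflection, whose flipped edges separate the graph. By [4, §§3.2–3.3], W acts simply transitively and (W,S) is a Coxeter system. Hence Γ = W ⋊ Ω.

Let w ∈ W fix τ ⊆ Φ ∈ C. Join Φ to wΦ through flags containing τ, and fold this walk back into C at each wall edge in turn. This writes w as a product of elements of S that fix τ. ∎

**Lemma 7.** *In any symbol of a polytope, the indices j with r_j ≠ 1 form an interval.*

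*Proof.* Suppose that r_a, r_b ≠ 1 with b ≥ a+2, and that all generators between them are trivial. Then G is the product of the commuting groups G[0,a] and G[b,d−1]. The support of r_a is invariant under the second group, and the support of r_b is invariant under the first. By transitivity the supports meet.

Pass to the G[a,b]-orbit of a common point. We may then assume that a = 0 and b = d−1, and that r₀ and r_{d−1} are fixed-point-free. By (P), m₁ and m_{d−1} are even everywhere. For d = 3 this contradicts (E).

For d ≥ 4 we have C = {Φ, r₀Φ, r_{d−1}Φ, r₀r_{d−1}Φ}. On C, the function σ_i is constant for 1 < i < d−2. The function σ₁ is unchanged by r_{d−1}. It is changed by r₀, because r₀r₁r₀Φ ≠ r₁Φ. The dual statements hold for σ_{d−2}.

Reflections with different indices are distinct, since any two of them occur at a common flag. Those with consecutive indices have a product of order at least 3. So the Coxeter graph contains a 4-cycle if d = 4, and the affine graph D̃_{d−1} if d ≥ 5. This is impossible, since W is finite. ∎

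## 4. Wythoffian polytopes

We recall Wythoff's construction [2, 13]. Let (W,S) be a finite Coxeter system in its standard representation, and let R ⊆ S be a set of *ringed* nodes. Let p be the point of the fundamental cone at distance 1 from the mirrors in R and lying on the other simple mirrors. Put Q = conv(Wp). Each conv(W_J p) is a face of Q.

Call J *admissible* if R meets every component of J. The W-orbits of nonempty faces correspond bijectively to the admissible sets J, and the face has dimension |J|. If S is admissible, the W-orbits of flags correspond to the *admissible orderings* of S, those whose initial segments are all admissible. Let N(R) be their number.

**Proposition 8.** *Suppose r₀ = 1 on D(P), and take Γ = Aut(P) in Section 3. Then, for some R, the polytope P is isomorphic to the Wythoffian polytope Q of (W,S,R), and |S| = d. Every automorphism of Q is an isometry. The group Ω is the automorphism group of the ringed diagram and contains no transposition of two nodes. Finally, k(P) = N(R)/|Ω|.*

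*Proof.* All edges of colour 0 are wall edges, so the flags of C share a vertex v. The reflection σ₀(Φ) reverses the 1-face of Φ. It fixes every face containing that 1-face, because r₀ commutes with r₂,…,r_{d−1}. Hence the stabilizer in W of any face is transitive on the vertices of that face.

By Lemma 6, the stabilizer of v is W_{S∖R} for some R, and the vertex set of each nonempty face has the form wW_J v. So wv ↦ wp embeds P in the face lattice of Q. In particular d ≤ dim Q ≤ |S|.

We claim that if W_J fixes a chain τ of d−e proper faces, then |J| ≤ e. We use induction on e. The case e = 0 holds because flags have trivial stabilizers. If the claim fails for some e > 0, shrink J so that |J| = e+1.

The link of τ in the order complex is an (e−1)-sphere. Each element of J reverses its orientation, since a reflection interchanges the two parts of the bipartite flag graph. So the product c of the elements of J has degree (−1)^{e+1} on this sphere. A map without fixed points has degree (−1)^e. Thus c has a fixed point, and so it fixes a longer chain τ′.

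By Lemma 6, the stabilizer of τ′ is a parabolic subgroup, that is, the pointwise stabilizer of a subspace in the standard representation. In that representation c and W_J have the same fixed space. So W_J fixes τ′, contrary to the induction hypothesis. This proves the claim.

Taking τ empty gives |S| ≤ d. The embedding therefore preserves dimensions. Its image on flags is closed under all r_j, so it is an isomorphism.

Each ω ∈ Ω permutes S, preserves R, and sends wv to (ωwω⁻¹)v. So it acts on Q as the isometry induced by a diagram automorphism. Conversely, an automorphism of the ringed diagram gives an element of W ⋊ Ω that preserves the fundamental cone, and hence an element of Ω. A transposition would act as a Euclidean reflection. It would interchange two adjacent flags and so lie in W, which is impossible. The formula for k(P) follows because Γ acts freely on flags. ∎

In particular, regular polytopes in our sense are the classical ones. We need two further consequences.

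**(R1)** *In a symbol of a regular d-polytope with d ≥ 3, at most one m_i is even, and every r_j is conjugate in G to r₀ or r_{d−1}.*

The first statement follows from Schläfli's list. The second follows because r_{j−1} and r_j are conjugate when m_j is odd.

**(R2)** *If r₀ = r_{d−1} = 1 on D(P), then P is regular.*

Indeed, W is then transitive on facets, so exactly one subset of size d−1 is admissible. This forces the diagram to be a path with a single ring at one end, and then N(R) = 1.

**Proposition 9.** *If r₀ = 1 on D(P) and 1 < k(P) ≤ d, then P is in the table. The values in the table are correct.*

*Proof.* We find the diagrams of Proposition 8 with N(R) ≤ d|Ω|.

*Disconnected diagrams.* At most one component is a single node, since Ω contains no transposition. An ordering partitions {1,…,d} according to the components. All partitions with the given block sizes occur, and Ω does not change the partition. There are at most d such partitions only for the sizes (1,d−1) and (2,2). (For d ≥ 5, use that a subgroup of index at most d in S_d is 2-transitive or a point stabilizer.)

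In the first case P is a prism and k(P) ≥ d, with equality only if the base is regular. In the second case each component has one ring and N(R) = 6, so the two polygons must be isomorphic.

Now let the diagram be connected. Since Ω contains no transposition, the type is not D₄. Moreover Ω = 1, except that |Ω| = 2 is possible in types A_d (d ≥ 4), F₄ and E₆. The number N(R) increases strictly with R. Sorting orderings by their first node gives

N(R) ≥ Σ_{s∈R} N({s}),  (∗)

with strict inequality if two rings are non-adjacent.

*Paths.* Number the nodes 1,…,d. Then N({i}) = binom(d−1, i−1) and N({1,d}) = 2^{d−1}.

If Ω = 1, this leaves R = {1}, {2} or {1,2}, up to reversal. These give the regular, rectified and truncated polytopes, with N = 1, d−1 and d.

If |Ω| = 2, then R is symmetric and N(R) ≤ 2d. If 1 ∈ R, this forces d = 4 and R = {1,4}, the runcinated case with N = 8. Otherwise (∗) leaves R = {3} with d = 5, where N = 6, or R = {2,d−1}. For the latter and d ≥ 5, at least four orderings begin with the two rings, so N ≥ 2(d−1)+4 > 2d. Hence d = 4, which is the bitruncated case with N = 6.

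*Type D_d, d ≥ 5.* Exactly one of the two fork ends is ringed, and it contributes d−2 to (∗). The far leaf would contribute 2 and make (∗) strict. A non-leaf would contribute at least d−1. So there is only one ring, and P is the demicube.

*Type E_d.* A ringed non-leaf contributes at least 3(d−1) > 2d. Two ringed leaves joined by a path of ℓ nodes give N > 2^{ℓ−1}. This is too large, since ℓ ≥ 4 always, and we may take ℓ = 5 if |Ω| = 2. A single ringed leaf gives N = 3, 3, 6 in E₆, N = 3, 4, 10 in E₇, and N = 3, 5, 15 in E₈. The value 6 comes with |Ω| = 2. This yields the last three rows.

Conversely, each entry is non-regular, and its value of k divides the listed number. If it were a proper divisor, the polytope would be isomorphic to another entry listed with that divisor. The only candidates are entries listed with 6 and with 3, in dimensions 6, 7 and 8. Their vertex numbers differ:

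- for d = 6, they are 12, 20, 42, 120, 384 against 27, 72;
- for d = 7, they are 28, 84, 448 against 56;
- for d = 8, they are 128 against 240. ∎

## 5. Small symbols

**Lemma 10.** *Let D be a symbol of a d-polytope, with d ≥ 4. Suppose that all r_j are nontrivial and that r_{j−1} ≠ r_j for all j. Then |D| ≥ 5, and |D| ≥ 6 if d ≥ 5.*

*Proof.* Commuting involutions in S₃ are equal. So |D| ≤ 3 would give r₂ = r₀ = r₃.

Let |D| = 5 and d ≥ 5. Since r₀ has a fixed point, it is not central, so r₀r₁ has order greater than 2. The centralizer of such an element of S₅ is cyclic. This gives r₃ = r₄, a contradiction.

It remains to exclude D = {1,2,3,4}.

*Case 1: every r_{j−1}r_j has order 2 or 4.* Say that two consecutive generators *touch* if they agree at some point. Two that touch must be a transposition and a double transposition that commute. By (E) and (P), among any three consecutive generators the middle one touches one of the others.

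Up to duality and relabelling, we may therefore assume that r_{j−1} = (12)(34) and r_j = (12). All generators except r_{j+1} commute with r_j, and so preserve {1,2}. Hence r_{j+1} exists and does not preserve {1,2}. It commutes with r_{j−1}, so it is a different double transposition.

If r_{j+2} existed, it would be (12), (34) or (12)(34), and r_{j+1} would touch neither neighbour. So j+1 = d−1, and r_{j−2} exists. It commutes with r_j and r_{j+1}, so it equals (12)(34) = r_{j−1}. This is a contradiction.

*Case 2: some ⟨r_{j−1},r_j⟩ is S₃.* This group has trivial centralizer in S₄, so d = 4 and j = 2. No other consecutive pair generates S₃. Up to relabelling, this forces

r₀ = (14)(23), r₁ = (12), r₂ = (23), r₃ = (12)(34).  (†)

Here m₁ and m₃ are constant multiples of 4. The function m₂ equals some multiple a of 3 on {1,2,3}. Put b = m₂(4). By (E), 4/m₁ + 3/a + 1/b > 2, and likewise for m₃. Hence m₁ = m₃ = 4 and a = 3.

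By Lemma 4, each vertex figure is a b-gonal antiprism. Its base edges carry the flags of classes 3 and 4, and its lateral edges carry those of classes 1 and 2. The two bases split the edges of P at each vertex into two sets. Each 2-face of P is a quadrilateral. Since r₀ interchanges {1,2} and {3,4}, its corners alternately join two edges of the same set and two edges of different sets.

At one vertex, direct one set of edges inwards and the other outwards, and propagate this rule along edges. The rule is consistent around each quadrilateral, where it directs two edges forwards and two backwards. By simple connectivity, it defines a global orientation and a function on vertices that increases by 1 along each directed edge. Every vertex has an outgoing edge, so this function has no maximum. This contradicts finiteness. ∎

**Lemma 11.** *Assume Theorem 5 in dimension n ≥ 4, and let D be a symbol of an n-polytope Q. Suppose that either*

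*(a) |D| ≤ n, or*

*(b) |D| ≤ n+2 and D has an automorphism z of order 2.*

*Then r₀ or r_{n−1} is inert on D.*

*Proof.* Write |D| = i·k(Q), where i = [Aut(Q):Γ]. In case (b), i is even by (I). So k(Q) ≤ n in both cases.

*Suppose Q is not regular.* After dualizing, we may assume that r₀ = 1 on D(Q), so Q is in the table. If i = 1 we are done. Otherwise 3 ≤ k(Q) ≤ (n+2)/2 < n. The table then gives n ≤ 8, and it follows that i = 2.

Every entry with k(Q) < n is edge-transitive, since it has either one ring or two rings interchanged by Ω. So the reflections σ₀(Φ) in Aut(Q) are all conjugate. The normal subgroup Γ contains all of them or none. Thus r₀ is either trivial on D or interchanges the two points of every fibre over D(Q). In both cases it is inert.

*Suppose Q is regular.* The m_i are constant, so inert means central in G. Assume that neither r₀ nor r_{n−1} is central. By (R1), no r_j is central. In particular, all r_j are nontrivial and consecutive ones are distinct.

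Let n ≥ 5. Some n−1 consecutive generators define an action of S_n on D, and the alternating group A_n acts nontrivially. In case (b), A_n acts trivially on D/⟨z⟩, which has fewer than n points. It therefore acts on D through a 2-group, and hence trivially, a contradiction. In case (a) we get |D| = n and G = S_n. The group S_{n+1} of the simplex has no such quotient. For the cube, the conjugates of r₀ would generate a nontrivial normal 2-subgroup of S_n, which is also impossible. The cross-polytope is dual to the cube.

Let n = 4. By Lemma 10, we are in case (b) with |D| = 6. Apply Lemma 10 to the three-point symbol D/⟨z⟩. Some generator is central there, and hence trivial, because 3 is odd. By (R1) and duality we may take it to be r₀.

On D/⟨z⟩, the generator r₁ is either trivial or conjugate to r₃. In the latter case it equals r₃, since the two commute. So ⟨z,r₂,r₃⟩ is transitive on D. Now r₀ commutes with this group and sends each x to x or zx. Hence r₀ is 1 or z, a contradiction. ∎

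## 6. Proof of the classification

**Proof of Theorem 5.** We use induction on d. The cases d ≤ 2 are trivial. Put D = D(P), and suppose that r₀ ≠ 1 and r_{d−1} ≠ 1. By Lemma 7, all r_j are nontrivial. By (I), none is inert, and consecutive ones are distinct.

If d = 3, then r₀ = r₂, since they are commuting involutions in S₃. So m₁ and m₂ are constant and P is regular, a contradiction. Lemma 10 excludes d = 4 and d = 5. Hence d ≥ |D| ≥ 6.

**Step 1: r_{d−3} is inert on every G[0,d−3]-orbit, and r₂ is inert on every G[2,d−1]-orbit.**

Let O be a G[0,d−3]-orbit. It is a symbol of a (d−2)-polytope. If |O| > d−2, then at most one point of D lies outside O, so r_{d−1} restricts to an automorphism of O of order 2. In either case Lemma 11 applies, and r₀ or r_{d−3} is inert on O.

Define

Z = {x ∈ D : r₀r₁x = r₁r₀x and m₂(r₀x) = m₂(x)}.

Then Z ≠ D, since r₀ is not inert. Let Z′ be the union of the G[0,d−4]-orbits contained in Z.

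Since d ≥ 6, the generators r_{d−2} and r_{d−1} preserve m₂. They also commute with G[0,d−4], so they preserve Z′. The generator r_{d−3} preserves Z′ ∩ O for each O as above: if r₀ is inert on O, then O ⊆ Z′, and otherwise r_{d−3} is an automorphism of O.

Thus Z′ is a proper G-invariant subset of D, so it is empty. Hence r₀ is inert on no O, which proves the first assertion. The second is dual.

**Step 2: d ≤ 7.**

Suppose d ≥ 8. By Step 1, both r₂ and r_{d−3} are inert on every G[2,d−3]-orbit. By (I) and (R2), the corresponding sections are regular. By (R1), the generators r₂,…,r_{d−3} commute on each of these orbits, and hence on D.

So r₃ and r₄ are distinct central elements of G, and they agree at no point. By (P), m₄ is even everywhere. By (R1), m₃ is then odd everywhere. By (P), r₂ = r₃, a contradiction.

**Step 3: reduction to a single action.**

Now |D| is 6 or 7. Put K = G[0,2] and K′ = G[d−3,d−1]. By Step 1, each of these groups commutes with all the remaining generators. So all K-orbits are isomorphic as K-sets. They have at least three points, since r₀ and r₁ are distinct and nontrivial.

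If there were two K-orbits of size 3, the centralizer of K would have order 2 and could not contain K′. So K is transitive, and likewise K′ is transitive. Two commuting transitive groups act simply transitively, and each is the centralizer of the other. Since K is generated by involutions, we get |D| = 6 and K ≅ K′ ≅ S₃. If d = 7, then r₃ ∈ K ∩ K′ = 1, which is false. So d = 6.

Thus K and K′ act as left and right multiplication on S₃, with r₀ = r₂ and r₃ = r₅. The functions m₁, m₂, m₄, m₅ are constant multiples of 3, so by (E) they all equal 3. The group ⟨r₂,r₃⟩ has one orbit of size 2 and one of size 4. Let m₃ take the values p and q on them, respectively. Then q is even by (P), and p ≠ q because P is not regular.

**Step 4: p = 3 and q = 4.**

Let V be a vertex figure of P. It is a 5-polytope, with t flags, say. Each edge of V lies in 48 flags and each 2-face lies in 36. Counting the flags of a 3-face with (E) gives

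f₁ = t/48, f₂ = t/36, f₃ = t·(1/(24p) + 1/(12q) − 1/48).

Euler's relation f₀ − f₁ + f₂ − f₃ = 2 − f₄ < 0 now yields

f₃ > f₀ + t/144.

If q ≥ 6, then f₃ ≤ t/144, which is impossible. So q = 4 and f₃ = t/(24p).

The vertex figures of V are simple 4-polytopes whose 2-faces are p-gons and quadrilaterals. Their first generator r₂ is inert and fixed-point-free on D. So they are Wythoffian and have at most three flag orbits. By Proposition 9, they are products of two p-gons, and so have 24p² flags. Thus f₀ = t/(24p²), and the inequality becomes p² − 6p + 6 < 0. Since p ≠ 4, we get p = 3.

**Step 5: the remaining case is impossible.**

Let M be a section F₅/F₀, with generators r₁,…,r₄. By (E), its facets are simplicial with 36 flags, so they are triangular bipyramids. Dually, its vertex figures are triangular prisms. So every vertex of M has degree 6, and every edge lies in three triangular faces.

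Since ⟨r₃,r₄⟩ is transitive on D, every edge lies in flags of all six classes. Hence every edge lies on the equator of some bipyramid. An equator is a 3-cycle that bounds no face. Therefore adjacent vertices of M have at least four common neighbours.

A vertex u is an apex of two bipyramids, whose equators A and A′ partition the neighbours of u. The opposite apexes v and v′ are not adjacent to u. They are distinct, because the smallest face containing both apexes of a bipyramid is that bipyramid.

Take a ∈ A. Its six neighbours are u, v and four neighbours of u. Since a and v have four common neighbours, v is adjacent to all four of these. One of them, say a′, lies in A′. Then a′ is adjacent to u, v, v′ and four neighbours of u. So it has degree at least 7, a contradiction. ∎

**Proof of Theorem 1.** Combine Theorem 5 with Propositions 8 and 9. Taking the polar of a Wythoffian polytope about the origin preserves its isometries, which handles the duals. ∎

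**Proof of Corollary 2.** Parts 1 and 2 can be read from the table.

For part 3, let d ≥ 9 and g(P) < d−2. Then k(P) = 1. After taking the polar about the centroid if necessary, P is combinatorially a simplex or a cross-polytope. Its isometry group has index less than d in Aut(P). It therefore contains the normal closure of the standard alternating subgroup A_d, which is transitive on edges. So all facets are regular simplices, and g(P) = 1 by Cauchy's rigidity theorem. The demicube attains the bound. ∎

## 7. Tilings

A tiling of Eᵈ has generators r₀,…,r_d, and its proper sections are polytopes in the sense of Section 2. Lemmas 4 and 6 remain valid because Eᵈ is simply connected.

**Proof of Theorem 3.** The case d = 1 is trivial, so let d ≥ 2. Let T be the tiling, and take Γ = Aut(T).

*Every irreducible factor of W is affine.* The group Γ acts freely, with finitely many orbits, on the flags. By normality the flag graph has polynomial growth. By Gromov's theorem [8], Γ is virtually nilpotent. So its subgroup W is finitely generated and virtually nilpotent. Such a Coxeter group is a product of finite and affine ones [4, Chapter 17].

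A reflection in a finite factor would have finitely many Γ-conjugates, so it would move all flags a bounded distance. The homeomorphism of Eᵈ that it induces through the barycentric subdivision would then be at bounded distance from the identity. It would thus preserve orientation, whereas reflections reverse it.

*Either r₀ = 1 or r_d = 1.* Follow the proof of Theorem 5 with d+1 generators. For d = 2, the argument that r₀ = r₂ applies directly. For d ≥ 3, finiteness of the whole object, as opposed to its proper sections, was used in only two places.

1. In Lemma 7, it was used when only the first and last generators are nontrivial. The Coxeter graph is now affine, so it must be exactly Ã₃ or D̃_d. Its labels give m₂ = … = m_{d−1} = 3. The product of the two values of σ₁ has order m₁/2, and they commute, so m₁ = 4. Dually m_d = 4. Thus T is regular by Lemma 4, a contradiction.

2. In Lemma 10, it was used to exclude (†). If b = 3, then T is regular, so let b ≥ 4. For Ψ ∈ C of class 4, we have σ₁(Ψ) = σ₁(r₃Ψ) and σ₂(Ψ) = σ₂(r₀Ψ). For Ψ ∈ C of class 3, we have σ₁(Ψ) = σ₂(r₁r₂Ψ), because m₂(Ψ) = 3. Hence every element of S equals σ₁(Ψ) for some Ψ ∈ C of class 4. The group Ω is transitive on these flags, so the Coxeter graph is vertex-transitive. It also has an edge labelled b. No affine Coxeter graph has both properties.

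*Realization.* Dualize the face lattice if necessary, so that r₀ = 1. Then W is vertex-transitive, so it acts properly and cocompactly on Eᵈ. Its translation lattice therefore has rank d.

The vertex stabilizer W_{S∖R} is finite, so R meets every component of S. Realize W as a Euclidean reflection group. Scale its factors so that some point p of the fundamental chamber has distance 1 from the mirrors in R and lies on the other simple mirrors. The Wythoffian tiling has the faces w·conv(W_J p) with W_J finite, and it is the Delaunay tiling of Wp.

As in Proposition 8, the map wv ↦ wp embeds our face lattice in that of the Wythoffian tiling. The dimensions agree, so it is an isomorphism, and W ⋊ Ω acts by isometries. The Voronoi tiling of Wp realizes the dual with the same isometries. ∎

Normality cannot be dropped. The following argument uses the standard convex hull construction in Minkowski space (compare [7]).

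**Proposition 12.** *Every Wythoffian honeycomb of a reflection group in hyperbolic d-space with compact fundamental simplex is isomorphic to a tiling of Eᵈ by convex polytopes.*

*Proof.* Use the hyperboloid ⟨x,x⟩ = −1 in R^{d,1}, and replace each cell by the ordinary convex hull of its vertices. The honeycomb is the Delaunay tiling of its vertex set. So these flat cells lie in spacelike hyperplanes and form the boundary Σ of the convex hull of the vertices. The complex Σ is isomorphic to the honeycomb by radial projection.

By cocompactness, Σ lies between the upper sheets of ⟨x,x⟩ = −1 and ⟨x,x⟩ = −c, for some c > 1. So each vertical line meets the convex hull in a half-line. No cell is vertical, so the line meets Σ exactly once. Vertical projection therefore gives a face-to-face tiling of Eᵈ by convex polytopes. Bounded sets have bounded preimages in Σ, so the tiling is locally finite. ∎

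Applied to {4,3,5}, this gives a combinatorially regular tiling of E³ that is isomorphic to no regular Euclidean tiling. Applied to the tetrahedral-icosahedral honeycomb, it gives a combinatorially two-orbit tiling of E³ that is isomorphic to no geometrically two-orbit one. These examples answer the first and third questions of [11]. For {5,3,4} and {5,3,5}, all the tiles are affinely equivalent dodecahedra, as Schulte asked for in [15].
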